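\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{theorem}[df]{Theorem}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{claim}[df]{Claim}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Circ}{\mathbb{R}/\mathbb{Z}}

\begin{document}

\title{Distinguishing Numbers of Graphs on Surfaces and Beyond:\\ Counting and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it distinguishing number} $D(G)$ is the least number of vertex labels that suffices to destroy all non-trivial automorphisms of $G$. Arvind, Cheng and Devanur computed it in polynomial time for planar graphs, and asked about graphs of bounded genus and graphs of bounded degree. We answer both questions. For every fixed $h$, both $D(G)$ and the number of inequivalent distinguishing $k$-labelings can be computed in polynomial time when $G$ has no $K_{3,h}$ minor, hence on every fixed surface, and also when $G$ has treewidth less than $h$. In contrast, for every fixed $k\ge 2$, deciding whether $D(G)\le k$ is NP-complete on connected graphs of bounded degree.
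\end{abstract}

\section{Introduction}

Give each vertex of a graph $G$ a label from $\{1,\ldots,k\}$. This $k$-labeling is {\it distinguishing} when every non-trivial automorphism sends some vertex to a vertex with a different label. The least $k$ for which such a labeling exists is the {\it distinguishing number} $D(G)$ of Albertson and Collins~\cite{AC}. As in~\cite{ACD}, we write $L(G,k)$ for the number of distinguishing $k$-labelings, and $D(G,k)=L(G,k)/|Aut(G)|$ for their number up to automorphisms.

Counting has been an effective way to find $D(G)$. It was used for trees by Arvind and Devanur~\cite{AD} and by Cheng~\cite{Cheng}, and later for interval graphs~\cite{Cheng2}. The work closest to ours is that of Arvind, Cheng and Devanur~\cite{ACD}, who computed $D(G,k)$ for planar graphs and so obtained $D(G)$ in $O(n^5\log^3 n)$ time. They asked whether $D(G)$ is easy to compute in every family of graphs with an efficient isomorphism test, and singled out bounded genus and bounded degree. We know of no earlier answer for either family, or for bounded treewidth. We prove the following.
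\begin{itemize}
\item For every fixed $h$, the numbers $D(G,k)$ and $D(G)$ can be computed in polynomial time if $G$ has no $K_{3,h}$ minor or has treewidth less than $h$ (Theorem~\ref{main}). The case $h=3$ already includes all planar graphs, and $h=2g+3$ includes all graphs of Euler genus at most $g$.
\item For every fixed $k\ge2$, it is NP-complete to decide whether a connected graph of bounded degree has $D(G)\le k$ (Theorem~\ref{hard}). Such graphs have an efficient isomorphism test~\cite{Luks}, so the general question has a negative answer unless P $=$ NP.
\end{itemize}
The second result also addresses the question of Albertson and Collins~\cite{AC} on the complexity of $DIST=\{(G,k): D(G)\le k\}$. Russell and Sundaram~\cite{RS} placed $DIST$ in AM. To our knowledge it was not known to be NP-hard.

The planar algorithm relies on the fact that a triconnected planar graph has only $O(n)$ automorphisms. This fails already on the torus. Replace each vertex of the cycle $C_r$, $r\ge5$, by two non-adjacent twins. The resulting graph is toroidal, $4$-connected and vertex-transitive, and it has $2^{r+1}r$ automorphisms. We show that circular structures of this kind, which we call {\it rings}, are the only new phenomenon. Every piece of $G$ that we meet either is a ring or can be split along an invariant set whose induced group has few subgroups. We then count exactly in both cases. No embedding is ever computed.

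The recursion and the use of M\"obius inversion come from~\cite{ACD}. Turning large orbits into complete bipartite minors is an idea of Grohe, Neuen and Wiebking~\cite{GNW} and of Neuen~\cite{Neuen}, who used it to test isomorphism. Ring-like structure in highly symmetric graphs appears in~\cite{Babai,DM,GSW}, and our way of finding it is modeled on the scaling limits of Benjamini, Finucane and Tessera~\cite{BFT}. Other borrowed ideas are credited where they are used.

Section 2 collects the tools. Section 3 contains the two counting procedures, and Section 4 shows that one of them always applies. Section 5 treats bounded degree, and Section 6 says what remains open. Until Section 5 we fix $h\ge3$, and $G$ is an $n$-vertex graph that has no $K_{3,h}$ minor or has treewidth less than $h$. A quantity is {\it bounded} if it is at most a function of $h$. A computation is {\it efficient} if its time is polynomial in $n$ and $\log k$, with an exponent that may depend on $h$.

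\section{Basic notions}

For a vertex set $U$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. The function $|N(\cdot)|$ is submodular. Connectedness and components of a vertex set refer to the subgraph it induces. A set $C$ is a {\it balanced separator} for a vertex set $T$ if, after deleting $C$, no component contains more than half of $T$. In a graph of treewidth less than $h$, every $T$ has a balanced separator with at most $h$ vertices. For a group $\Delta$ of automorphisms, $\supp(\Delta)$ is the set of vertices moved by some element of $\Delta$.

Call a group {\it small} if its order is polynomial in $n$ and each of its subgroups has a generating set of bounded size. A small group has polynomially many subgroups, and they can be listed efficiently. Smallness passes to subgroups, to quotients, and to direct products with groups of bounded order.

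We use the standard polynomial-time algorithms for permutation groups~\cite{Seress} and the following known results. Note that $G$ has no $K_{h+3}$ minor.

\begin{fact}\label{iso}
Isomorphisms, and generators for automorphism groups, can be found in polynomial time for (i) vertex-colored graphs that exclude a fixed minor~\cite{Pon,GNW}, and (ii) colored relational structures whose arities and color class sizes are bounded~\cite{FHL}.
\end{fact}

\begin{fact}[\cite{Mader}]\label{sparse}
Every graph with no $K_{h+3}$ minor has a vertex of bounded degree.
\end{fact}

\begin{fact}\label{gens}
A finite $p$-group whose abelian subgroups are all $r$-generated is generated by $O(r^2)$ elements (Thompson for odd $p$, see~\cite{Huppert}; Mann~\cite{Mann} for $p=2$). A finite group whose Sylow subgroups are all $d$-generated is $(d+1)$-generated~\cite{Gur,Luc}. Hence, if all elementary abelian subgroups of a finite group are $r$-generated, then each of its subgroups is generated by $O(r^2)$ elements.
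\end{fact}

\begin{fact}[\cite{MZ}; see also \cite{Gromov}]\label{mz}
If a compact, connected, locally connected metric space of finite dimension has a transitive isometry group, then this group is a Lie group, and so the space is a manifold.
\end{fact}

\subsection{Orbits and minors}

Let $\Delta$ act on a graph $G$. The {\it quotient} $G/\Delta$ has the orbits as its vertices, and two orbits are adjacent if an edge of $G$ joins them. The edges between adjacent orbits form a biregular graph. So every vertex of one orbit has a neighbor in the other, and paths of $G/\Delta$ lift to $G$.

\begin{lemma}\label{lift}
Let $R$ be a path of $G/\Delta$, possibly a single orbit, whose orbits all have size at least $a$. Let $P_1,\ldots,P_j$ be disjoint paths of $G/\Delta$ that avoid $R$, each running from a fixed vertex to a neighbor of $R$. Then $G$ has a $K_{a,j}$ minor in which $j$ branch sets are the unions of the orbits of the $P_i$, and the other $a$ lie in the orbits of $R$.
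\end{lemma}

\noindent Proof: The union of the orbits of $P_i$ is connected, since each of its vertices has a path to the fixed vertex. Moreover, it is adjacent to every vertex of some orbit of $R$. Direct the edges between consecutive orbits of $R$ forward, and send a flow of value $a$ uniformly along them. A vertex in an orbit $O$ carries $a/|O|\le1$. By integrality there are $a$ disjoint paths, each meeting every orbit of $R$. \qed

\begin{corollary}\label{three}
Suppose $G$ has no $K_{3,h}$ minor. If an orbit $O$ is joined in $G/\Delta$ to three other vertices, all fixed by $\Delta$, by paths that share only $O$, then $|O|<h$.
\end{corollary}

\begin{corollary}\label{comb}
There is a bounded $m\ge h$ with the following property. Let $W$ be a component of $\supp(\Delta)$, and let $A\subseteq N(W)$ with $|A|>m$. Then $G[\Delta W\cup A]$ has a $K_{2,h}$ minor in which each of the $h$ branch sets of one side contains a vertex of $A$.
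\end{corollary}

\noindent Proof: The vertices of $A$ are fixed by $\Delta$. Attach them as leaves to a spanning tree of the image of $W$ in $G/\Delta$. If $|A|$ is large enough, the smallest subtree containing $A$ has a vertex of degree at least $h$ or a path through $h$ branch vertices. Either way there is a path $R$ avoiding $A$ with $h$ disjoint paths from $A$ to its neighbors. Apply Lemma~\ref{lift} with $a=2$. \qed
\medskip

We fix this $m$ and put $\theta=2m^2$.

\section{Counting the distinguishing $k$-labelings via M\"obius inversion}

A {\it piece} of $G$ is a pair $(Z,S)$ of disjoint vertex sets with $N(Z)\subseteq S$. It is {\it connected} if $Z$ is nonempty and connected and $S=N(Z)$. In all our pieces $|S|$ is bounded. Let $\Gamma(Z,S)$ be the group of automorphisms of $G[Z\cup S]$ that map $S$ to itself, and let $\Gamma_0(Z,S)$ be its subgroup that fixes $S$ pointwise.

A $k$-labeling of $Z$ is {\it rigid} if no non-trivial element of $\Gamma_0(Z,S)$ preserves it. Its {\it type} is the group of permutations of $S$ induced by the elements of $\Gamma(Z,S)$ that preserve it. Let $L(Z,S;\Lambda)$ be the number of rigid labelings of type $\Lambda$. These numbers, for all $\Lambda\le Sym(S)$, form the {\it table} of the piece. The table of $(V(G),\emptyset)$ has the single entry $L(G,k)$.

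\subsection{When an invariant set carries a small group}

\begin{theorem}\label{bag}
Let $(Z,S)$ be a piece, and let $X\subseteq Z$ be a possibly empty $\Gamma(Z,S)$-invariant set. Suppose that the group $\bar\Gamma$ induced on $X\cup S$ is small, and that $|N(Y)|$ is bounded for each component $Y$ of $Z\setminus X$. Then the table of $(Z,S)$ can be computed efficiently from the tables of the pieces $(Y,N(Y))$.
\end{theorem}

\noindent Proof: For each set $A$ that occurs as some $N(Y)$, let $Y_A$ be the union of the components with $N(Y)=A$. The kernel of $\Gamma(Z,S)\to\bar\Gamma$ is $\prod_A\Gamma_0(Y_A,A)$, so we need only consider labelings that are rigid on every $(Y_A,A)$. For $\Delta\le\bar\Gamma$, let $\nu_=(\Delta)$ count those for which $\Delta$ is exactly the set of elements of $\bar\Gamma$ with a label-preserving extension. Put
\begin{equation}\label{mob}
\nu_\ge(\Delta)=\sum_{\Delta'\ge\Delta}\nu_=(\Delta').
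\end{equation}
Then $L(Z,S;\Lambda)$ is the sum of $\nu_=(\Delta)$ over the $\Delta$ that act faithfully on $S$ and induce $\Lambda$. Since $\bar\Gamma$ is small, we can invert (\ref{mob}). So it suffices to compute $\nu_\ge(\Delta)$.

Let $\mathcal{R}_A$ be the set of $\Gamma_0(Y_A,A)$-orbits of rigid labelings of $Y_A$. The group $\bar\Gamma$ acts on the union of the sets $\mathcal{R}_A$. A labeling is counted by $\nu_\ge(\Delta)$ if and only if it is constant on each $\Delta$-orbit in $X$, and the elements it selects from the sets $\mathcal{R}_A$ are permuted by $\Delta$. Therefore
$$\nu_\ge(\Delta)=k^{|X/\Delta|}\ \prod_A|\Gamma_0(Y_A,A)|\ {\prod_A}'\,\mathrm{fix}(\Delta_A,\mathcal{R}_A).$$
Here the last product takes one $A$ from each $\Delta$-orbit, $\Delta_A$ is the setwise stabilizer of $A$, and $\mathrm{fix}$ counts fixed points.

To compute $\mathrm{fix}(\Delta_A,\mathcal{R}_A)$, sort the components in $Y_A$ into classes under isomorphisms that fix $A$ pointwise. Say class $j$ has $m_j$ members, one of which is $Y_j$. Let $\Omega_j$ be the set of rigid labelings of $Y_j$ modulo $\Gamma_0(Y_j,A)$. An element of $\mathcal{R}_A$ is a choice of an $m_j$-subset of $\Omega_j$ for every $j$. The group $\Delta_A$ permutes the classes. So $\mathrm{fix}(\Delta_A,\mathcal{R}_A)$ is the product, over one class $j$ from each orbit, of the number of $m_j$-subsets of $\Omega_j$ that are invariant under the stabilizer $\Delta_j$ of the class.

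There are $L(Y_j,A;\Lambda)/|\Gamma_0(Y_j,A)|$ elements of type $\Lambda$ in $\Omega_j$, and each has stabilizer $\{\sigma\in\Delta_j:\sigma|_A\in\Lambda\}$. This gives the number $o_d$ of $\Delta_j$-orbits of size $d$ in $\Omega_j$. The number we want is the coefficient of $x^{m_j}$ in $\prod_d(1+x^d)^{o_d}$. All the groups and classes involved are found by Fact~\ref{iso}(i). \qed

\subsection{When the piece is a ring}

Let $(Z,S)$ be a connected piece and $\Gamma=\Gamma(Z,S)$. A {\it ring of width $\kappa$} consists of a closed arc $I(v)$ of the circle $\Circ$ for each $v\in Z$, and a homomorphism $\rho$ from $\Gamma$ to the isometry group of the circle, such that
\begin{itemize}
\item[(R1)] $I(\gamma v)=\rho(\gamma)I(v)$ for all $\gamma\in\Gamma$ and $v\in Z$;
\item[(R2)] the arcs cover the circle, and adjacent vertices have intersecting arcs;
\item[(R3)] each arc is shorter than $1/16$, and their total length is at most $\kappa/16$.
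\end{itemize}
An arc may be a single point, and all endpoints are rational.

\begin{theorem}\label{ringcount}
Suppose we are given a ring of bounded width $\kappa$ for $(Z,S)$, and the tables of all connected pieces $(Y,N(Y))$ with $Y\subsetneq Z$ and $|N(Y)|\le|S|+2\kappa$. Then the table of $(Z,S)$ can be computed efficiently.
\end{theorem}

\noindent Proof: Let $\Psi=\Gamma_0(Z,S)\cap\ker\rho$ and $Q=\Gamma/\Psi$. The group $\rho(\Gamma)$ is cyclic or dihedral. Its rotations act freely on the midpoints of the arcs, so its order is at most $2n$. Thus $Q\le\rho(\Gamma)\times Sym(S)$ is small.

Consider the labelings of $Z$ that no non-trivial element of $\Psi$ preserves. For $P\le Q$, let $\nu_\ge(P)$ count those whose stabilizer in $\Gamma$ has an image in $Q$ that contains $P$. By M\"obius inversion, as before, these numbers determine the table. Fix $P$ and let $H$ be its preimage in $\Gamma$. We say that an element of $H$ lies {\it over} its image in $P$.

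\smallskip
\noindent{\it Cutting the ring.} By (R3) there are points $z_1\in[0,\frac1{16}]$ and $z_2\in[\frac14,\frac5{16}]$ that each lie in at most $\kappa$ arcs. Let $\Theta$ be the union of their $P$-orbits, and let $X$ be the set of vertices whose arcs meet $\Theta$. For each component $J$ of $(\Circ)\setminus\Theta$, put
$$Y_J=\{v: I(v)\subseteq J\},\qquad S_J=S\cup\{v: I(v)\mbox{ contains an endpoint of }J\}.$$
By (R2), $(Y_J,S_J)$ is a piece, and every edge of $G[Z\cup S]$ lies in some $G[Y_J\cup S_J]$. We have $X\neq\emptyset$ and $|S_J|\le|S|+2\kappa$. So Theorem~\ref{bag}, applied with the empty invariant set, gives the table of each $(Y_J,S_J)$. The intervals $J$ form at most four $P$-orbits. Let $J_1,\ldots,J_r$ represent them.

An arc through $z_1$ and an arc through $z_2$ have midpoints that are neither equal nor antipodal. Hence $\rho(\gamma)$ is determined by $\gamma|_X$. It follows that the group $\bar H$ induced by $H$ on $X\cup S$ maps onto $P$, with kernel the group $\bar\Psi$ induced by $\Psi$. It also follows that the kernel of $H\to\bar H$ is $\prod_J\Gamma_0(Y_J,S_J)$. Finally, we get a gluing rule.
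\begin{itemize}
\item[$(*)$] Let $q\in P$, and let $\sigma$ be a permutation of $X\cup S$ that agrees on each $S_J$ with some element of $H$ over $q$. Then any isomorphisms $G[Y_J\cup S_J]\to G[Y_{qJ}\cup S_{qJ}]$ that extend the maps $\sigma|_{S_J}$ combine into an element of $H$ over $q$.
\end{itemize}

A {\it lift} is a homomorphism $s:P\to\bar H$ with $s(q)$ over $q$ for all $q$. If a labeling is counted by $\nu_\ge(P)$, its stabilizer in $H$ maps isomorphically onto $P$ and so defines a unique lift. Thus $\nu_\ge(P)=\sum_s\nu(s)$, where $\nu(s)$ counts the labelings that define $s$. Lifts that are conjugate under $\bar\Psi$ have the same value of $\nu$.

\smallskip
\noindent{\it Listing the lifts.} Fix a tuple $e_i$ that enumerates $S_{J_i}$. For $p\in P$, let
$$R_{i,p}=\{\gamma e_i:\gamma\in H\mbox{ lies over }p\}.$$
Each $R_{i,p}$ is a $\Psi$-orbit of tuples, and has bounded size and arity. Let $\mathcal{S}$ be the structure on $X\cup S$ with these relations. By $(*)$, a permutation $\sigma$ of $X\cup S$ belongs to $\bar H$ and lies over $q$ if and only if $\sigma R_{i,p}=R_{i,qp}$ for all $i,p$. So $Aut(\mathcal{S})=\bar\Psi$, and the lifts are the actions of $P$ on $X\cup S$ with $qR_{i,p}=R_{i,qp}$. Coloring each point by the set of pairs $(i,p)$ for which it occurs in $R_{i,p}$ gives bounded color classes. Hence Fact~\ref{iso}(ii) applies to $\mathcal{S}$ and its expansions.

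Every lift has a bounded number of orbits, since each orbit meets some $S_{J_i}$. We therefore list all $P$-sets with that many orbits, each given by a bounded list of subgroups of $P$. For each, we list all choices of relations $R_1,\ldots,R_r$ of the required sizes and arities. This gives polynomially many candidates. For each candidate we test whether the structure with the relations $pR_i$ is isomorphic to $\mathcal{S}$. If it is, an isomorphism transports the action to a lift. Every conjugacy class of lifts arises in this way.

Let $\mathcal{S}_s$ be $\mathcal{S}$ expanded by the permutations $s(q)$, $q\in P$, viewed as binary relations. Two lifts $s,s'$ are conjugate exactly when $\mathcal{S}_s\cong\mathcal{S}_{s'}$, and $s$ has $|\bar\Psi|/|Aut(\mathcal{S}_s)|$ conjugates. So we can list the classes, together with their sizes.

\smallskip
\noindent{\it Computing $\nu(s)$.} A labeling that defines $s$ is rigid on each $(Y_J,S_J)$ and constant on each $s(P)$-orbit in $X$. We branch over two choices, each with a bounded number of options:
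\begin{itemize}
\item the partition of these orbits into classes of equal label, say $j$ classes;
\item for each $i$, the type $\Lambda_i$ on $(Y_{J_i},S_{J_i})$, which must contain $s(q)|_{S_{J_i}}$ whenever $qJ_i=J_i$.
\end{itemize}
By $(*)$, the number of labelings that fit these choices, and for which every $s(q)$ has a label-preserving extension, is
$$k(k-1)\cdots(k-j+1)\prod_{i=1}^r L(Y_{J_i},S_{J_i};\Lambda_i)\;|\Gamma_0(Y_{J_i},S_{J_i})|^{|PJ_i|-1}.$$
Indeed, the labeling of $Y_{J_i}$ determines that of $Y_{qJ_i}$ up to the free action of $\Gamma_0(Y_{qJ_i},S_{qJ_i})$.

The choices also determine the type on every $(Y_J,S_J)$. By $(*)$, these labelings are preserved by a non-trivial element of $\Psi$ exactly when some non-trivial $\sigma\in\bar\Psi$ preserves the label classes and restricts on each $S_J$ to an element of its type. This is a question about the automorphisms of an expansion of $\mathcal{S}$, so we can decide it. Adding up the branches that have no such $\sigma$ gives $\nu(s)$. \qed

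\section{Computing $D(G,k)$ via recursion}

We now show that Theorem~\ref{bag} or Theorem~\ref{ringcount} applies to every piece we need. Which one applies depends on the orbits of the piece and on whether it has a balanced separator of size at most $\theta$.

\subsection{When there is a balanced separator and all orbits are large}

\begin{theorem}\label{ring}
There is a bounded $t$ with the following property. Let $(Z,S)$ be a connected piece in which every orbit of $\Gamma=\Gamma(Z,S)$ on $Z$ has size at least $t$. Suppose $Z$ has a balanced separator $C$ in $G[Z]$ with $|C|\le\theta$. Then a ring of width $128\theta$ can be found efficiently.
\end{theorem}

\noindent Proof: We work in $G[Z]$ and put $\epsilon=\theta/t$, which we may take as small as we like. Give each vertex $v$ the weight
$$w(v)=\frac{|C\cap\Gamma v|}{|\Gamma v|}=\Pr_{\gamma\in\Gamma}[v\in\gamma C].$$
Each weight is at most $\epsilon$, and the total weight is at most $\theta$. Give the edge $uv$ the length $(w(u)+w(v))/2$. Let $d$ be the resulting $\Gamma$-invariant pseudometric, and $\delta$ its diameter. We make three observations.

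(a) Every vertex is within distance $\epsilon$ of every orbit. Indeed, a path of the quotient lifts to a path that meets each orbit at most once. Its weight is at most $\sum_O|C\cap O|/|O|\le\epsilon$.

(b) We have $3/8\le\delta\le\theta$. For every $\gamma$, two independent uniformly random vertices lie in the same component of $Z\setminus\gamma C$ with probability at most $1/2$. So there are $u,v$ such that, for at least half of all $\gamma$, the set $\gamma C$ meets every $u$--$v$ path. Every such path has weight at least $1/2$, and hence length at least $1/2-\epsilon$.

(c) If $2\epsilon\le r\le1/8$, then every ball of radius $r$ has weight at least $r-\epsilon\ge r/2$, since some path leads from its center to its complement. So at most $2\theta/r$ vertices can have pairwise distances greater than $2r$.

\begin{claim}
For every $\eta>0$, if $t$ is large enough in terms of $\eta$ and $\theta$, there is a map $f:Z\to\Circ$ with $\eta$-dense image such that the distance between $f(u)$ and $f(v)$ is always within $\eta$ of $d(u,v)/(2\delta)$.
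\end{claim}

\noindent Proof of claim: Otherwise take counterexamples with $t\to\infty$. By (b), (c) and Gromov's compactness criterion~\cite{Gromov}, a subsequence has a compact Gromov--Hausdorff limit $M$ with more than one point. The edge lengths tend to $0$, so $M$ is geodesic, and hence connected and locally connected. By (c), it has Hausdorff dimension at most $1$. By (a) and the Arzel\`a--Ascoli argument, its isometry group is transitive. So by Fact~\ref{mz}, $M$ is a compact connected $1$-manifold. Being geodesic, it is isometric to a circle, which is a contradiction. \qed
\smallskip

Fix a sufficiently small absolute constant $\eta$, and take $t$ so large that also $\epsilon\le\eta$. The map $f$ is used only in the analysis. It moves by $O(\eta)$ along each edge, so each closed walk has a winding number under $f$. Some closed walk has winding number $1$: take vertices mapped near $0,\frac14,\frac12,\frac34$, and join them cyclically by shortest paths.

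A point of the circle is determined up to $O(\eta)$ by its approximate distances to two points about $1/4$ apart. So for each $\gamma\in\Gamma$, the map $f\circ\gamma$ is within $O(\eta)$ of $f$ followed by an isometry. Thus $\gamma$ multiplies all winding numbers by one sign $\sg(\gamma)$, and $\sg$ is a homomorphism.

Next we construct a substitute for $f$ that is Lipschitz on every edge. Choose any $x\in Z$, and choose $y$ with $d(x,y)$ as close to $\delta/2$ as possible. We may assume that $f(x)=0$ and that $f(y)$ is near $1/4$. Define $f_0:Z\to\Circ$ by
$$f_0(v)=\left\{\begin{array}{ll}\min\{1,\max\{0,\,3d(x,v)/\delta-1\}\}\bmod 1&\mbox{if }d(y,v)\le\delta/2,\\ 0&\mbox{otherwise.}\end{array}\right.$$
If exactly one end of an edge is within $\delta/2$ of $y$, then $f$ maps the edge near $0$ or $1/2$, and $f_0$ is $0$ at both ends. So along every edge, $f_0$ moves by at most $3/\delta$ times the length of the edge. Moreover, $f_0$ is within $O(\eta)$ of $\psi\circ f$, where $\psi$ wraps $[\frac16,\frac13]$ once around the circle and sends the rest to $0$. Since $\psi$ has degree one, $f_0$ and $f$ have the same winding numbers.

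Finally we average over $\Gamma$. For an edge $uv$, let $\omega_0(u,v)$ be the real number of least absolute value congruent to $f_0(v)-f_0(u)$. Put
$$\omega(u,v)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\sg(\gamma)\,\omega_0(\gamma u,\gamma v).$$
The sum of $\omega$ along a closed walk is its winding number. We also have $\omega(\gamma u,\gamma v)=\sg(\gamma)\omega(u,v)$ and $|\omega(u,v)|\le\frac3{2\delta}(w(u)+w(v))$. To compute $\omega$, find the signs of the generators of $\Gamma$ from a cycle with non-zero winding number, and average over the orbits of $\ker\sg$ on directed edges.

Let $f_1(v)\in\Circ$ be the sum of $\omega$ along any path from $x$ to $v$. Let $I(v)$ be the arc of length $3w(v)/\delta$ centered at $f_1(v)$, and let $\rho(\gamma)$ be the map $z\mapsto\sg(\gamma)z+f_1(\gamma x)$. Then $\rho$ is a homomorphism and (R1) holds. The bound on $|\omega|$ and the walk with winding number $1$ give (R2). Since $3/\delta\le8$, each arc has length at most $8\epsilon$ and the total length is at most $8\theta$. This gives (R3). \qed

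\subsection{When there is no balanced separator}

In this subsection $G$ is any connected graph with no $K_{3,h}$ minor, and $T\subseteq V(G)$ has no balanced separator of size at most $\theta$. Let $\Gamma$ be the group of all automorphisms of $G$ that map $T$ to itself.

\begin{theorem}\label{core}
We can efficiently find a $\Gamma$-invariant set $X$ such that the group induced on $X$ is small, and every component $Y$ of $G-X$ has $|N(Y)|\le m$ and contains less than half of $T$.
\end{theorem}

We first isolate the symmetries that act only locally, and then show that the group modulo these is small.

Call a connected set {\it big} if it contains more than half of $T$. Any two big sets intersect. For $|C|\le\theta$, let $B(C)$ be the big component of $G-C$. It contains every big set that avoids $C$. In particular, $B(C\cup C')\subseteq B(C)\cap B(C')$.

A subgroup $\Delta\le\Gamma$ is {\it local} if, for every component $W$ of $\supp(\Delta)$, the graph $G-N[W]$ has a big component. We denote that component by $B_W$. Let $\Gamma_C$ be the subgroup of $\Gamma$ that fixes $N[B(C)]$ pointwise, and let
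$$\Psi=\langle\,\Gamma_C:|C|\le m\,\rangle.$$
This group is normal in $\Gamma$ and can be computed efficiently.

\begin{lemma}\label{local}
(i) If $\Delta$ is local, then $|N(B_W)|\le m$ for every component $W$ of $\supp(\Delta)$, and $\Delta\le\Psi$. (ii) The group $\Psi$ is local.
\end{lemma}

\noindent Proof: (i) The set $N(W)$ is fixed pointwise. So every translate of $W$ other than $W$ itself is a component of $G-N[W]$. No translate is big, so $\Delta W$ avoids $B_W$. If the set $N(B_W)\subseteq N(W)$ had more than $m$ vertices, then $B_W$ would extend the minor of Corollary~\ref{comb} to a $K_{3,h}$ minor.

An element of $\Delta$ is the product of its restrictions to the sets $\Delta W$, each extended by the identity. The restriction to $\Delta W$ belongs to $\Gamma_C$ for $C=N(B_W)$. Hence $\Delta\le\Psi$.

(ii) It suffices to show that $\Delta'=\langle\Delta,\Gamma_C\rangle$ is local whenever $\Delta$ is local and $|C|\le m$. Put $R=V(G)\setminus N[B(C)]$, so that $\supp(\Delta')\subseteq\supp(\Delta)\cup R$. A component $W$ of $\supp(\Delta')$ that avoids $R$ is a component of $\supp(\Delta)$.

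If $W$ meets $R$, then $W\subseteq R\cup W_1\cup\cdots\cup W_j$, where $W_1,\ldots,W_j$ are the components of $\supp(\Delta)$ that meet $N(B(C))$. Here $j\le m$. By (i), the set $C^*=C\cup\bigcup_iN(B_{W_i})$ has size at most $m+m^2\le\theta$. The set $B(C^*)$ lies in $B(C)$ and in every $B_{W_i}$, so it avoids $N[W]$. \qed

\begin{lemma}\label{coreset}
We can efficiently find a $\Gamma$-invariant set $X$, fixed pointwise by $\Psi$, such that every component $Y$ of $G-X$ has $|N(Y)|\le m$ and contains less than half of $T$.
\end{lemma}

\noindent Proof: For each component $W$ of $\supp(\Psi)$, let $Y_W$ be the component of $G-N(B_W)$ that contains $W$. It avoids $N[B_W]$ and has at most $m$ neighbors. Let $X$ be the complement of the union of the sets $Y_W$. It suffices to show that if $Y_W$ and $Y_{W'}$ intersect or are adjacent, then one contains the other. Note that for $W'\ne W$, the set $W'$ lies in a component of $G-N[W]$.

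Suppose $W'\not\subseteq B_W$. Then $B_W$ avoids $N[W']$, so $B_W\subseteq B_{W'}$. Hence $Y_{W'}$ avoids $N[B_W]$ and lies within one component of $G-N(B_W)$. So it is contained in $Y_W$, or is disjoint from and not adjacent to $Y_W$. The case $W\not\subseteq B_{W'}$ is symmetric.

Now suppose $W'\subseteq B_W$ and $W\subseteq B_{W'}$. Then $Y_W$ is connected, contains $W$, and avoids $N[W']\subseteq N[B_W]$. So $Y_W\subseteq B_{W'}$, whereas $Y_{W'}$ avoids $N[B_{W'}]$. \qed
\medskip

It remains to show that $\Gamma/\Psi$ is small. Say that $C$ {\it covers} $A$ if $|C|\le\theta$ and $A\cap B(C)=\emptyset$. Let $r(A)$ be the least size of a cover of $A$, or $\infty$ if there is none. The function $r$ is monotone, and $r(A\cup A')\le r(A)+r(A')$ whenever this sum is at most $\theta$.

\begin{lemma}\label{closure}
If $r(A)\le\theta/2$, there is a unique smallest cover $\cl(A)$ of $A$ whose big component is contained in that of every smallest cover. It satisfies $\cl(A)=N(B(\cl(A)))$ and $\cl(\cl(A))=\cl(A)$. Moreover, $r(A\cup\{x\})>r(A)$ for every $x\in B(\cl(A))$.
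\end{lemma}

\noindent Proof: Every smallest cover $C$ equals $N(B(C))$. Let $C_1,C_2$ be smallest covers, with big components $B_1,B_2$. Since $N(B_1\cup B_2)$ covers $A$, submodularity gives $|N(B_1\cap B_2)|\le r(A)$. The big component of $G-N(B_1\cap B_2)$ contains $B(C_1\cup C_2)$, and so lies in $B_1\cap B_2$. Thus $N(B_1\cap B_2)$ is a smallest cover whose big component lies in both $B_1$ and $B_2$. This gives the existence and uniqueness of $\cl(A)$. The remaining assertions follow because every cover of $\cl(A)$, or of $A\cup\{x\}$, is also a cover of $A$. \qed
\medskip

By uniqueness, every element of $\Gamma$ that maps $A$ to itself also maps $\cl(A)$ to itself. In the next proof we push a separator forward one step at a time, as Leaf and Seymour~\cite{LS} do to find tree minors. The new point is that the steps must respect a group.

\begin{lemma}\label{rigid}
There is a bounded $c$ such that $|H:H\cap\Psi|\le c$ for every $H\le\Gamma$ that fixes pointwise a set $A$ with $r(A)>h$.
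\end{lemma}

\noindent Proof: A {\it star} is a pair $(F,C)$ in which $F$ is connected, $F\cap B(C)=\emptyset$, $|F\cap C|\le1$ and $C\subseteq N[F]$. It is {\it closed} if $C=\cl(C)$.

Every star with $|C|\le\theta/2$ can be closed. Put $C'=\cl(C)$, and let $F'$ be the union of $F$ and the components of $G-C'$ that meet $C$. Then $F'$ is connected and avoids $B(C')\subseteq B(C)$. Since $C'\subseteq B(C)\cup C$, we have $F'\cap C'\subseteq F\cap C$. As $C'$ is a smallest cover of $C$, each of its vertices lies in $C$ or is adjacent to one of the added components. So $(F',C')$ is a closed star.

We shall construct a closed star with $m+2\le|C|\le m+h$, and a subgroup $H'$ of bounded index in $H$ that fixes $C$ pointwise. Start by closing $(\{a\},\{a\})$ for some $a\in A$, with $H'=H$.

\smallskip
\noindent{\it Growing the star.} Suppose $|C|\le m+1$. Adding a vertex of $C$ to $F$ if necessary, assume $F\cap C=\{v\}$. Let $w\in B(C)$ be a neighbor of $v$, and let $\Phi$ be the set of vertices other than $v$ that $H'$ fixes. The set $B(\{v\})$ contains $w$, and it meets $A$ because $r(A)>1$. So the quotient $(G-v)/H'$ has a path from the orbit $H'w$ to $\Phi$. Fix one that meets $\Phi$ only at its end. Let $O$ be the last orbit on it that lies on every path from $H'w$ to $\Phi$ in this quotient.

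We claim that $|O|<h$. This is clear if $O$ is a vertex of $\Phi$. Otherwise, Menger's theorem and the choice of $O$ give two paths from $O$ to $\Phi$ that share only $O$. They meet our path from $H'w$ to $O$ only in $O$, since $O$ cannot be bypassed. Extending that path to $v$ gives a third path from $O$ to a fixed vertex, and Corollary~\ref{three} proves the claim.

Let $D$ be the union of the components of $G-v-O$ that meet $H'w$. It is empty if $O=H'w$. By the choice of $O$, the set $D$ avoids $\Phi$, and hence avoids $A$ and $C$. The set $B(\{v\}\cup O)$ meets $A$ because $r(A)>h$, so no component of $D$ is big. If $O$ avoided $B(C)$, then $B(C)$ would lie in $D$, which is impossible. As $B(C)$ is $H'$-invariant, we conclude that $O\subseteq B(C)$.

Each component of $D$ is adjacent to $v$, and each vertex of $O$ has a neighbor in $D\cup\{v\}$. Therefore $(F\cup D,C\cup O)$ is a star. By Lemma~\ref{closure}, $|C|<r(C\cup O)\le m+h$. Close this star. The new set $C$ is $H'$-invariant, so its pointwise stabilizer in $H'$ has index at most $(m+h)!$. Replace $H'$ by this stabilizer. After at most $m+1$ rounds we have $|C|\ge m+2$.

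\smallskip
\noindent{\it The group $H'$ is local.} Let $W$ be a component of $\supp(H')$. It avoids $C$. If $W\not\subseteq B(C)$, then $B(C)$ avoids $N[W]$, as required. So let $W\subseteq B(C)$.

Suppose there are $m+2$ disjoint paths from $C$ to $N(W)$. We may assume that each meets $C$ only at its start and $N(W)$ only at its end. Then they lie in $C\cup B(C)$, and they avoid $H'W$ because $N(H'W)=N(W)$. At least $m+1$ of them avoid $F$. Apply Corollary~\ref{comb} to the ends of these paths, and extend the $h$ branch sets along the paths. Together with $F$ this gives a $K_{3,h}$ minor, a contradiction.

So some set $C'$ of at most $m+1$ vertices meets all paths from $C$ to $N(W)$. Since $r(C)>|C'|$, the set $B(C')$ contains a vertex of $C$. Hence it avoids $N(W)$, and therefore also $W$. Thus $H'$ is local, and $H'\le\Psi$ by Lemma~\ref{local}. \qed

\begin{lemma}\label{small}
The group $\Gamma/\Psi$ is small.
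\end{lemma}

\noindent Proof: By Lemma~\ref{closure} we can choose, one vertex at a time, a set $A$ with $|A|=r(A)=h+1$. Lemma~\ref{rigid}, applied to its pointwise stabilizer, gives $|\Gamma/\Psi|\le cn^{h+1}$. By Fact~\ref{gens}, it remains to bound the number of generators of an elementary abelian subgroup $E=H/\Psi$. This group acts on the set $X$ of Lemma~\ref{coreset}.

\smallskip
\noindent{\it Bounding the stabilizers.} Call $x\in X$ a {\it pole} if its stabilizer has order $|E_x|>c$. For a pole $x$, let $A_x$ be the set of vertices of $X$ fixed by $E_x$. It is $H$-invariant because $E$ is abelian, and $r(A_x)\le h$ by Lemma~\ref{rigid}.

Start with $A=\emptyset$. While $r(A)\le h$ and $B(\cl(A))$ contains a pole $x$, replace $A$ by $A\cup A_x$. Each step increases $r(A)$ and leaves it at most $2h$. If we end with $r(A)>h$, apply Lemma~\ref{rigid} to the pointwise stabilizer in $H$ of the invariant set $\cl(A)$. This gives $|E|\le(2h)!\,c$, and we are done. Otherwise $B=B(\cl(A))$ is a big $H$-invariant set with no poles. It meets $X$, since no component of $G-X$ is big.

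In $G[B]$, contract each component of $B\setminus X$ to a new vertex, and keep only one new vertex for each neighborhood that occurs. The result is a connected minor $\bar G$ of $G$ on which $E$ acts. A new vertex has between $1$ and $m$ neighbors, all in $X$. So every vertex stabilizer has order at most $a=mc$.

\smallskip
\noindent{\it Finding a Cayley graph.} We adapt Babai's contraction argument for free actions~\cite{Babai0}. Grow an $E$-invariant subgraph $U$ of $\bar G$ as follows. Start with one orbit of vertices, and repeatedly add an orbit of edges that have an end in $U$, together with their other ends. At all times $E$ permutes the components $U_1,\ldots,U_\ell$ of $U$ transitively, and they have a common stabilizer $E'$.

Adding the orbit of an edge $uw$ with $u\in U_1$ changes $E'$ to $\langle E',E_w\rangle$ if $w$ is new, and to $\langle E',g\rangle$ if $w\in gU_1$. Stop as soon as $|E'|\ge ha$. If this never happens, we reach $U=\bar G$, and $|E|=|E'|<ha$. Otherwise $E'$ has a generating set of bounded size, and all its orbits on $\bar G$ have size at least $h$.

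No component of $\bar G-V(U)$ is adjacent to three of the $U_i$. If one were, contract these three to vertices, which $E'$ fixes. The image of the component in the quotient by $E'$ is connected. So it contains an orbit joined to the three vertices by paths that share only that orbit, contrary to Corollary~\ref{three}.

Now join $U_i$ to $U_j$ if they are adjacent to each other or to a common component of $\bar G-V(U)$. By the previous paragraph, the resulting connected graph is a minor of $G$. The group $E/E'$ acts regularly on its vertices, so it is a Cayley graph of $E/E'$. By Fact~\ref{sparse} its degree is bounded. Thus $E/E'$, and hence $E$, has a generating set of bounded size. \qed
\medskip

The group induced on $X$ is a quotient of $\Gamma/\Psi$, so Lemmas~\ref{coreset} and~\ref{small} prove Theorem~\ref{core}.

\subsection{The algorithm}

To keep the sets $S$ bounded we need one more splitting step. Its proof follows the stable separations of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS}.

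\begin{lemma}\label{split}
Let $(Z,S)$ be a connected piece with $|S|>6\theta$. Suppose $S$ has a balanced separator of size at most $\theta$ in $G[Z\cup S]$. Then we can efficiently find a nonempty $\Gamma(Z,S)$-invariant set $X\subseteq Z$ of bounded size such that $|N(Y)|\le|S|$ for every component $Y$ of $Z\setminus X$.
\end{lemma}

\noindent Proof: We work in $G[Z\cup S]$. The components left by the balanced separator can be put into two groups, each with more than $\theta$ vertices of $S$. So there is a partition $S=S_1\cup S_2$, with $|S_1|,|S_2|>\theta$, such that at most $\theta$ vertices meet all $S_1$--$S_2$ paths. Let $C$ be the unique smallest such set that is closest to $S_1$. It meets $Z$, because $Z$ is connected and adjacent to every vertex of $S$. It is invariant under $\Gamma_0(Z,S)$, so it has at most $|S|!$ images under $\Gamma(Z,S)$. Let $X$ be the union of these images, intersected with $Z$.

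Take a separation $(U_1,U_2)$ with $S_i\subseteq U_i$ and $U_1\cap U_2=C$, and let $A=Z\setminus U_2$. Then $N(A)\subseteq C\cup(S\setminus U_2)$. By Menger's theorem there are $|C|$ disjoint paths from $C$ to $S_2$ inside $U_2$. So there are $|N(A)|$ disjoint paths from $N(A)$ to $S$, some of them trivial. For any $A'\subseteq Z$, each of these paths meets $N(A\cup A')$. Hence $|N(A\cup A')|\ge|N(A)|$, and submodularity gives
$$|N(A\cap A')|\le|N(A')|.$$
The same holds for $A=Z\setminus U_1$, and for the images of these two sets under $\Gamma(Z,S)$.

A component $Y$ of $Z\setminus X$ lies on one side of each image of the separation, and is a component of the intersection of those sides. Starting from $A'=Z$ and intersecting with one side at a time, we obtain $|N(Y)|\le|N(Z)|=|S|$. \qed
\medskip

\noindent{\it CountDist$(G,k)$.} Put $b=6\theta+\max\{t,256\theta\}$. List all connected pieces $(Z,S)$ with $|S|\le b$. There are polynomially many, since $Z$ is a component of $G-S$. Compute their tables in order of increasing $|Z|$, according to the cases below. Balanced separators are found by exhaustive search.

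\smallskip
\noindent$\bullet$ {\it When $|S|\le6\theta$ and some orbit of $\Gamma(Z,S)$ on $Z$ has size less than $t$.} Apply Theorem~\ref{bag} with this orbit as $X$.

\smallskip
\noindent$\bullet$ {\it When $|S|\le6\theta$, there is no such orbit, and $Z$ has a balanced separator of size at most $\theta$ in $G[Z]$.} Apply Theorems~\ref{ring} and~\ref{ringcount}.

\smallskip
\noindent$\bullet$ {\it When $|S|\le6\theta$ and neither case above applies.} Apply Theorem~\ref{core} to $G[Z]$ with $T=Z$. The set $X$ is nonempty, and each component of $Z\setminus X$ has at most $|S|+m$ neighbors in $G$. Apply Theorem~\ref{bag}.

\smallskip
\noindent$\bullet$ {\it When $|S|>6\theta$ and $S$ has a balanced separator of size at most $\theta$ in $G[Z\cup S]$.} Apply Lemma~\ref{split} and Theorem~\ref{bag}.

\smallskip
\noindent$\bullet$ {\it When $|S|>6\theta$ and there is no such separator.} Apply Theorem~\ref{core} to $G[Z\cup S]$ with $T=S$. A component of $Z\setminus X$ lies in a component $Y$ of $G[Z\cup S]-X$, and its neighbors lie in $S\cap Y$ or among the neighbors of $Y$ in that graph. So it has at most $|S|/2+m<|S|$ neighbors. In particular it is not all of $Z$, so $X\cap Z\neq\emptyset$. Apply Theorem~\ref{bag} to $X\cap Z$.

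\smallskip
\noindent Finally, apply Theorem~\ref{bag} to $(V(G),\emptyset)$ with $X=\emptyset$, and return $L(G,k)/|Aut(G)|$.

\begin{theorem}\label{main}
Fix $h$. If $G$ has no $K_{3,h}$ minor or has treewidth less than $h$, then $D(G,k)$ can be computed in time polynomial in $n$ and $\log k$. Consequently $D(G)$, and all coefficients of the polynomial $D(G,k)$, can be computed in time polynomial in $n$.
\end{theorem}

\noindent Proof: If $G$ has treewidth less than $h$, the third and fifth cases never occur. So Theorem~\ref{core} is applied only to graphs with no $K_{3,h}$ minor. In those two cases, the group induced on $X\cup S$ embeds in the product of a small group and $Sym(S)$, so it is small. In the first and fourth cases it has bounded order.

Every case uses only the tables of connected pieces $(Y,N(Y))$ with $Y\subsetneq Z$ and $|N(Y)|\le b$, and these have already been computed. Hence {\it CountDist} is correct and efficient. To find $D(G)$, try $k=1,\ldots,n$. Since $D(G,k)$ is a polynomial of degree $n$ in $k$~\cite{ACD}, interpolation gives its coefficients. \qed

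\begin{corollary}
For every fixed surface, orientable or not, $D(G)$ and $D(G,k)$ can be computed in polynomial time for the graphs that embed in it.
\end{corollary}

\noindent Proof: By Euler's formula, $K_{3,2g+3}$ does not embed in a surface of Euler genus $g$. Embeddability passes to minors. \qed

\section{Graphs of bounded degree}

We now show that an efficient isomorphism test is not enough. The reduction uses the parity gadget of Cai, F\"urer and Immerman~\cite{CFI}, here to force a choice among labelings.

\begin{theorem}\label{hard}
For every $k\ge2$ there is a $d$ such that deciding whether $D(G)\le k$ is NP-complete for connected graphs of maximum degree at most $d$. For $k=2$ one can take $d=38$.
\end{theorem}

\noindent Proof: The problem is in NP, because Luks's algorithm~\cite{Luks} tests whether a given labeling is distinguishing. We reduce from satisfiability with at most three literals per clause and at most three occurrences per variable~\cite{Tovey}. We may assume that every variable occurs both positively and negatively.

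\smallskip
\noindent{\it A colored graph $G_0$.} For each clause $c$, take two vertices $c^0,c^1$ and join both to a vertex $p_c$. Join the vertices $p_c$ in a path.

For variable $i$, let $T_i^+$ be the set of $\mathbb{F}_2$-valued functions on the clauses in which $i$ occurs positively. Define $T_i^-$ in the same way for the negative occurrences, and let $T_i$ be the disjoint union of the two sets. Thus $|T_i|\le6$. For each $t\in T_i$, add the following.
\begin{itemize}
\item A vertex $t$, adjacent to $c^{t(c)}$ for each clause $c$ in the domain of $t$.
\item A set $\Omega_t=\{t\}\times\{1,\ldots,k\}$ of {\it free} vertices.
\item For each $\beta\in Sym(k)$, an {\it order} vertex. For each $j$, it is joined to $(t,\beta(j))$ through a new {\it middle} vertex of index $j$.
\item Two {\it sign} vertices $t^0,t^1$, both adjacent to $t$. The first is adjacent to the order vertices of the even $\beta$, and the second to those of the odd $\beta$.
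\end{itemize}
Also, for each $u:T_i\to\mathbb{F}_2$ with $\sum_tu(t)=0$, add a {\it parity} vertex adjacent to $t^{u(t)}$ for all $t\in T_i$.

Each pair $\{c^0,c^1\}$ and each vertex $p_c$ gets a color of its own. For each $i$, we use separate new colors for $T_i^+$, for $T_i^-$, for the free, order, sign and parity vertices, and for the middle vertices of each index. The graph $G_0$ is connected and has minimum degree at least $2$.

A color-preserving automorphism swaps the pairs $\{c^0,c^1\}$ according to some $\mathbb{F}_2$-valued function $e$ on the clauses. It must then send $t$ to $t+e$, where $e$ is restricted to the domain of $t$. It sends $(t,j)$ to $(t+e,g_t(j))$ for some $g_t\in Sym(k)$. The data $(e,(g_t))$ determine the automorphism. They extend to the parity vertices, and so define an automorphism, exactly when
\begin{equation}\label{parity}
\mbox{for each $i$, the number of odd permutations $g_t$ with $t\in T_i$ is even.}
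\end{equation}

\begin{claim}\label{sat}
The formula is satisfiable if and only if some $k$-labeling of the free vertices is preserved by no non-trivial color-preserving automorphism of $G_0$.
\end{claim}

\noindent Proof of claim: Call $t$ {\it marked} if two vertices of $\Omega_t$ have the same label. Given a satisfying assignment, choose $t_i\in T_i^+$ if variable $i$ is true, and $t_i\in T_i^-$ otherwise. Label $\Omega_{t_i}$ with exactly $k-1$ distinct labels, and label every other $\Omega_t$ with $k$ distinct labels.

An automorphism that preserves this labeling fixes each $t_i$. So $e$ vanishes on the domain of each $t_i$. These domains include every clause, so $e=0$. Then $g_t$ is the identity for each unmarked $t$, and $g_{t_i}$ is the identity or a transposition. By (\ref{parity}) it is the identity.

Conversely, take a labeling as in the claim. No $T_i$ has two marked elements, since a label-preserving transposition in each would together satisfy (\ref{parity}). Set variable $i$ to true exactly when $T_i^+$ has a marked element. Suppose some clause $c$ is not satisfied, and let $e$ be the indicator function of $c$. Then $t+e=t$ for every marked $t$, and for these $t$ we let $g_t$ be the identity.

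If $t$ is unmarked, then so is $t+e$, and exactly one choice of $g_t$ preserves the labels. This choice is the identity when $t+e=t$, and it always satisfies $g_{t+e}=g_t^{-1}$. So (\ref{parity}) holds, and we have a non-trivial automorphism that preserves the labeling. This contradiction proves the claim. \qed

\smallskip
\noindent{\it Removing the colors.} Number the colors from $1$. Obtain an uncolored graph $G_1$ by attaching a pendant path of length $j+1$ to every vertex of color $j$. The vertices of $G_0$ are now exactly those of degree at least $3$. So the automorphisms of $G_1$ correspond to the color-preserving automorphisms of $G_0$. Moreover, no two vertices of $G_1$ have the same neighborhood.

Obtain $G$ from $G_1$ by replacing every vertex that is not free by $k$ pairwise non-adjacent copies. Copies of adjacent vertices are adjacent. The classes of vertices with equal neighborhoods in $G$ are the sets of copies and the single free vertices. Hence every automorphism of $G$ induces one of $G_1$.

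A distinguishing $k$-labeling of $G$ must use all $k$ labels on each set of copies. For any labeling that does so, the label-preserving automorphisms of $G$ correspond bijectively to the automorphisms of $G_1$ that preserve the labels of the free vertices. By Claim~\ref{sat}, $D(G)\le k$ if and only if the formula is satisfiable.

The graph $G$ is connected and has polynomial size, and its degrees are bounded in terms of $k$. For $k=2$, the largest degree in $G_1$ is that of a sign vertex, which is at most $16+3$. So $G$ has maximum degree at most $38$. \qed

\section{Final Comments}

Theorems~\ref{main} and~\ref{hard} answer the closing questions of~\cite{ACD}. They enlarge the class of graphs covered, but they do not improve the running time for planar graphs. Our exponent depends on $h$ and is not explicit, because the constant $t$ comes from a compactness argument. The time bound also relies on the classification of finite simple groups, through Fact~\ref{gens}. It would be interesting to reach a time of the form $f(h)\,n^{O(1)}$, and to find the least degree for which Theorem~\ref{hard} holds.

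The natural strengthening of Theorem~\ref{main} is polynomial time on every proper minor-closed class. We have not proved this. Only Theorem~\ref{core} needs the absence of a $K_{3,h}$ minor, but its conclusion fails for other excluded minors. Take a large grid and many long disjoint paths on its boundary. For each path, add two new vertices adjacent to all of its vertices. These graphs exclude a fixed clique minor. Yet every set $X$ whose components satisfy the conclusion of Theorem~\ref{core} must contain the new vertices, and the pairs can be swapped independently. Handling such graphs in general seems to require pieces with large boundaries.

We end with this question. Can $D(G)$ be computed in polynomial time whenever $G$ excludes a fixed minor? By Theorem~\ref{hard}, the corresponding statement for a fixed topological minor is false unless P $=$ NP.

\end{document}
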